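\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}

\newcommand\ZZ{{\mathbb{Z}}}
\newcommand\RR{{\mathbb{R}}}
\newcommand\KK{\Bbbk}
\newcommand\pp{\mathfrak{p}}
\newcommand\mm{\mathfrak{m}}
\newcommand\cC{\mathcal{C}}

\title{Isomorphisms and Morita equivalences of generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

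\begin{document}

\maketitle

\begin{abstract}
We study the isomorphism problem for generalized Weyl algebras of any rank, over any
commutative affine domain and in any characteristic. Suppose that the defining
automorphisms are independent and that the group they generate contains no birational
translation; the second condition is empty in positive characteristic. We prove that,
outside an explicit toric case, every isomorphism is graded, and so is every Morita
equivalence if the base rings are normal. In rank one this gives explicit classifications
up to isomorphism and up to Morita equivalence. We also determine when the quotient
division rings are isomorphic. The main step is to show that the leading terms for one
grading never cancel between the components of another. Translations must be excluded:
we construct two isomorphic generalized Weyl algebras over $\KK[z,h]$ with inequivalent
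defining data.
\end{abstract}

\section{Introduction}
Throughout, $\KK$ is a field of any characteristic, algebras, morphisms and equivalences
are $\KK$-linear, and an \textit{affine domain} is a finitely generated commutative
algebra which is a domain. Take an affine domain $D$, commuting automorphisms
$\sigma_1,\dots,\sigma_n$ of $D$, and non zero elements $a_1,\dots,a_n\in D$ with
$\sigma_i(a_j)=a_j$ for $i\neq j$. The \textit{generalized Weyl algebra} $D(\sigma,a)$ of
rank $n$, introduced by Bavula \cite{Ba92}, is generated over $D$ by elements
$u_1,d_1,\dots,u_n,d_n$, where generators with different indices commute and
\begin{align*}
 u_ir=\sigma_i(r)u_i,\qquad rd_i=d_i\sigma_i(r),\qquad d_iu_i=a_i,\qquad
 u_id_i=\sigma_i(a_i)\qquad(r\in D).
\end{align*}
Among the examples are the Weyl algebras, $U(\mathfrak{sl}_2)$, $U_q(\mathfrak{sl}_2)$
and the noetherian down-up algebras \cite{BR98,KMP99}. For the latter $n=1$,
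$D=\KK[x,y]$, the automorphism is affine and $a$ has degree one. See \cite{Ga23} for a
survey.

The algebra $A=D(\sigma,a)$ is a noetherian domain. It is graded by $\ZZ^n$, with $D$ in
degree zero, $u_i$ in the degree of the $i$-th basis vector and $d_i$ in the opposite
degree. We call an isomorphism or a bimodule \textit{graded} if it is so after identifying
the two grading groups by some isomorphism.

The isomorphism and Morita problems for these algebras go back to Hodges \cite{Ho93}. For
$D=\KK[h]$ the first one was solved by Bavula and Jordan when $\sigma$ is a shift, and by
Richard and Solotar when $\sigma(h)=qh$. Their answers can be stated together.

\begin{theorem*}[\cite{BJ01},\cite{RS06}]
Let $\KK$ be algebraically closed of characteristic zero, let $\sigma$ be an automorphism
of $D=\KK[h]$ of infinite order and let $a,a'\in D\setminus\KK$. Then
$D(\sigma,a)\cong D(\sigma,a')$ if and only if there is an automorphism $\varphi$ of $D$
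such that $\varphi\sigma\varphi^{-1}=\sigma^{\pm1}$ and $\varphi(a')D=aD$.
\end{theorem*}

In other words, isomorphic algebras in this family are graded isomorphic. Further families
have been treated one at a time: quantum algebras in one variable at roots of unity
\cite{SV15}, certain tensor products \cite{KL15,CGWZ21}, the related quantized Weyl
algebras \cite{GH15}, and down-up algebras, by Carvalho and Musson \cite{CM00} in the
noetherian case and by Chouhy and Solotar \cite{CS16} in the remaining one. These proofs
use normal elements, discriminants or distinguished quotients of the family at hand. Over
general base rings there are results on \emph{graded} isomorphisms \cite{HR19} and
\emph{graded} Morita equivalences \cite{Sh09}. Ungraded Morita equivalences are difficult
even over $\KK[h]$; see \cite{RS06,Ti22}.

We show here that the grading is almost always intrinsic to the algebra. To describe the
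exceptions, let $K=\Frac D$ and write
$\sigma^\gamma=\sigma_1^{\gamma_1}\cdots\sigma_n^{\gamma_n}$ for $\gamma\in\ZZ^n$. An
automorphism $\tau$ of $K$ is
\begin{enumerate}[(a)]
 \item a \textit{translation} if $\operatorname{char}\KK=0$ and $K=F(h)$, where $\tau$ is
 the identity on the subfield $F$ and $\tau(h)=h+1$;
 \item a \textit{scaling in $r$ variables} if $K=F(w_1,\dots,w_r)$, where the $w_j$ are
 algebraically independent over the subfield $F$, $\tau$ is the identity on $F$ and
 $\tau(w_j)\in Fw_j$.
\end{enumerate}
We say that $A$ is \textit{faithful} if $\sigma^\gamma\neq\mathrm{id}$ for all
$\gamma\neq0$, and \textit{admissible} if moreover no $\sigma^\gamma$ is a translation.
These notions agree in positive characteristic. We say that $A$ is \textit{toric} if some
$\sigma^\gamma$ with $\gamma\neq0$ is a scaling in $r\leq n$ variables for which
$D\subseteq F[w_1^{\pm1},\dots,w_r^{\pm1}]$ and every $a_i$ is a monomial
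$fw_1^{m_1}\cdots w_r^{m_r}$, with $f\in F$.

\begin{theorem}
\label{teo:iso}
Let $A$ be an admissible generalized Weyl algebra of rank $n$, let $A'$ be a faithful one
of rank at most $n$, and let $\psi:A'\to A$ be an isomorphism of algebras.
\begin{enumerate}[(i)]
 \item The two gradings have a common refinement, that is,
 $A=\bigoplus_{\gamma,\mu}A_\gamma\cap\psi(A'_\mu)$.
 \item If $A$ is not toric, then $A'$ has rank $n$ and $\psi$ is graded.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{teo:morita}
Let $A=D(\sigma,a)$ be admissible of rank $n$ and not toric, and let $A'=D'(\sigma',a')$
be faithful of rank at most $n$. If $D$ and $D'$ are normal, then every invertible
$A'$-$A$-bimodule admits a grading.
\end{theorem}

In rank one we can make both statements explicit.

\begin{corollary}
\label{coro:rank_one}
Let $A=D(\sigma,a)$ and $A'=D'(\sigma',a')$ have rank one. Assume that $A$ is admissible
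and not toric, and that $\sigma'$ has infinite order.
\begin{enumerate}[(i)]
 \item $A\cong A'$ if and only if there is an isomorphism $\varphi:D'\to D$ with
 $\varphi\sigma'\varphi^{-1}=\sigma^{\pm1}$ and $\varphi(a')D=aD$.
 \item Suppose that $D$ and $D'$ are normal and $\Pic D=0$. Then $A$ and $A'$ are Morita
 equivalent if and only if there are an isomorphism $\varphi:D'\to D$ with
 $\varphi\sigma'\varphi^{-1}=\sigma^{\pm1}$ and a factorization $a=e_0e_1\cdots e_s$ in
 $D$ such that
 \begin{align*}
  &\varphi(a')D=e_0\,\sigma(e_1)\cdots\sigma^s(e_s)D,\\
  &e_iD+\sigma^m(e_j)D=D\quad\text{whenever }i<j\text{ and }0\leq m\leq j-i.
 \end{align*}
\end{enumerate}
\end{corollary}

The hypotheses are easy to check. In rank one they hold for every $a$ as soon as $K$ has
transcendence degree at least two over the fixed field of $\sigma$. This is the case if
$\dim D\geq2$ and $\sigma$ has a Zariski dense orbit. In any rank, a toric algebra has
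some $\gamma\neq0$ such that $\sigma^\gamma$ fixes all the quotients
$\sigma^\gamma(a_i)/a_i$, while a translation has no eigenvalue in $\KK$ other than $1$.
So, when the parameters are not roots of unity, the theorems also apply to
$U_q(\mathfrak{sl}_2)$ and to tensor products of algebras $\KK[h](\sigma,a)$ with
$\sigma(h)=qh$ and $a$ not a monomial. The quantum torus shows that toric algebras must be
excluded from Theorem \ref{teo:iso}(ii).

In the absence of scalings, the action on $K$ can even be recovered from the quotient
division ring.

\begin{theorem}
\label{teo:birational}
Let $A=D(\sigma,a)$ be admissible of rank $n$ and let $A'=D'(\sigma',a')$ be faithful of
rank at most $n$. Assume that no $\sigma^\gamma$ with $\gamma\neq0$ is a scaling in at
most $n$ variables. Then $\Frac A\cong\Frac A'$ if and only if some isomorphism
$\Frac D'\to\Frac D$ conjugates the group generated by the $\sigma'_i$ onto the group
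generated by the $\sigma_i$.
\end{theorem}

Theorem \ref{teo:general} gives the answer when scalings are present, and allows twisting
by cocycles. In view of the theorem of Bavula and Jordan, one might expect Corollary
\ref{coro:rank_one}(i) to hold for translations too. It does not.

\begin{theorem}
\label{teo:exotic}
Let $\operatorname{char}\KK=0$, $D=\KK[z,h]$, $\sigma(z)=z$ and $\sigma(h)=h+1$. The
algebras
\[
 D\big(\sigma,\,h(z^2h-1)(z^2h-3)\big)\qquad\text{and}\qquad
 D\big(\sigma,\,h(z^2h+1)(z^2h-2)\big)
\]
are isomorphic, but there is no graded isomorphism between them.
\end{theorem}

We do not classify the algebras with translations, nor the non faithful ones, which
include the commutative hypersurfaces $du=a$.

The idea behind the proofs comes from affine geometry: an extreme homogeneous component of
non zero degree of a locally finite derivation is locally nilpotent \cite{FZ05}.
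Arzhantsev and Gaifullin \cite{AG17} deduced from this that a rigid variety has a unique
maximal torus; see \cite{DHM01} for leading terms of additive group actions. We carry the
argument out inside a division ring, where neither grading is defined on the whole ring,
using series expansions as Alev and Dumas did in \cite{AD94}. Working there is what gives
access to Morita equivalences.

\section{Gradings inside the quotient division ring}
\label{sec:division}

Here we establish the result on which the rest of the article depends, and we deduce
Theorem \ref{teo:birational} from it. We begin by fixing some terminology.

A \textit{crossed product} is an algebra $R$ graded by a free abelian group $\Gamma$ of
finite rank, such that every $R_\gamma$ is non zero and every non zero homogeneous element
is invertible. It is an iterated skew Laurent extension of the division ring $R_0$, hence
a noetherian domain. We call $R$ \textit{faithful} if $K=R_0$ is a finitely generated field
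extension of $\KK$ and the conjugation action $\gamma\mapsto\sigma^\gamma$ of $\Gamma$ on
$K$ is faithful. We call it \textit{admissible} if in addition no $\sigma^\gamma$ is a
translation.

By \cite{Ba92}, the assignment $u_i\mapsto t_i$, $d_i\mapsto a_it_i^{-1}$ identifies
$A=D(\sigma,a)$ with the subalgebra
\begin{equation}
\label{eq:embedding}
 A=\bigoplus_{\gamma\in\ZZ^n}Da_\gamma t^\gamma,\qquad
 a_\gamma=\prod_{j=1}^n\ \prod_{\gamma_j<m\leq0}\sigma_j^m(a_j),
\end{equation}
of the crossed product $R=K[t_1^{\pm1},\dots,t_n^{\pm1};\sigma]$, and $\Frac A=\Frac R$.
The corresponding objects for $A'$ will carry a prime.

Let $R$ be any faithful crossed product and $Q=\Frac R$. Choose an injective homomorphism
$\ell:\Gamma\to\RR$. Then $Q$ embeds in the Malcev--Neumann division ring of series
$q=\sum q_\gamma$, with $q_\gamma\in R_\gamma$, such that $\ell$ attains a maximum on every
non empty subset of the support. If $q\neq0$ and $\gamma$ maximizes $\ell$ on its support,
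we write $\bar q=q_\gamma$ and $\deg q=\deg_\ell q=\ell(\gamma)$. We put
$\deg0=-\infty$. Leading terms are multiplicative.

An \textit{order} in $Q$ is a subalgebra $B$ such that every element of $Q$ is of the form
$bc^{-1}$ with $b,c\in B$. Let $\gr B\subseteq R$ be the span of the leading terms of its
elements. Finitely many elements $q_i\in Q$ have a common right denominator $c\in B$, and
then $\bar q_i\bar c\in\gr B$. Therefore
\begin{equation}
\label{eq:denominators}
 \text{for every finite $X\subseteq R$ there is $c\in B\setminus\{0\}$ such that }
 X\bar c\subseteq\gr B.
\end{equation}
In particular $\gr B$ is again an order in $Q$.

\begin{proposition}
\label{prop:no_cancellation}
Let $R$ be a faithful crossed product, and suppose that $Q=\Frac R$ is isomorphic to the
quotient ring of some admissible crossed product. Let $B$ be an order in $Q$ with a grading
by a free abelian group of finite rank. If $b=\sum_\mu b_\mu$ is the homogeneous
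decomposition of $b\in B$, then
\[
 \deg b=\max_\mu\deg b_\mu.
\]
\end{proposition}

The proof requires two lemmas.

\begin{lemma}
\label{lemma:inner}
A homogeneous derivation $\partial$ of degree $\gamma\neq0$ of a faithful crossed product
$R$ is of the form $\ad x$ with $x\in R_\gamma$.
\end{lemma}
\begin{proof}
Choose $f\in K$ with $\sigma^\gamma(f)\neq f$. Since $[x,f]=(\sigma^\gamma(f)-f)x$ for
$x\in R_\gamma$, after subtracting an inner derivation we may assume $\partial f=0$. For
$g\in K$, the equality $[g,f]=0$ gives $[\partial g,f]=0$, so $\partial g=0$. If
$r\in R_\alpha$, then $rg=\sigma^\alpha(g)r$ gives
$\partial(r)g=\sigma^\alpha(g)\partial(r)$ for all $g\in K$. As
$\partial r\in R_{\alpha+\gamma}$ and $\sigma^{\alpha+\gamma}\neq\sigma^\alpha$, we get
$\partial r=0$.
\end{proof}

\begin{lemma}
\label{lemma:nilpotent}
Let $R$ be an admissible crossed product and $x\in Q=\Frac R$. If $\ad x$ restricts to a
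locally nilpotent derivation of an order $B$ in $Q$, then $x$ is central.
\end{lemma}
\begin{proof}
Suppose that $x$ is not central. For $0\neq b\in B$, the element $(\ad\bar x)^m(\bar b)$ is
the term of degree $\deg b+m\deg x$ of $(\ad x)^m(b)$. Thus every element of $\gr B$ is
killed by a power of $\ad\bar x$. If $\bar x\in K$, then $\ad\bar x$ acts on $R_\alpha$ as
left multiplication by $\bar x-\sigma^\alpha(\bar x)$. It must therefore vanish on $\gr B$,
and $\bar x$ is central in $Q$. In that case we replace $x$ by $x-\bar x$, which is non
zero, has negative degree and defines the same derivation. So we may assume
$\bar x\in R_\gamma$ with $\gamma\neq0$.

Let $\theta$ be conjugation by $\bar x$, which extends $\sigma^\gamma$. Since
$(\ad\bar x)^m(b)=(\theta-1)^m(b)\bar x^m$, every element of $\gr B$ is killed by a power
of $\theta-1$. Let $U$ be the subring of elements of $K$ with this property. By
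\eqref{eq:denominators}, each $f\in K$ is $bc^{-1}$ for some $b,c\in\gr B$ homogeneous of
the same degree. The last non zero element $c_0$ of the sequence $(\theta-1)^m(c)$ is fixed
by $\theta$, so $bc_0^{-1}$ and $cc_0^{-1}$ belong to $U$. Hence $K=\Frac U$.

If $\operatorname{char}\KK=p>0$, then $(\theta-1)^{p^m}=\theta^{p^m}-1$. As $K$ is finitely
generated, $\sigma^\gamma$ has finite order, which contradicts faithfulness. If
$\operatorname{char}\KK=0$, let $F$ be the fixed field of $\sigma^\gamma$. Since $U\neq F$,
there is $g\in U$ with $(\theta-1)(g)\in F^\times$, and $h=g/(\theta-1)(g)$ satisfies
$\theta(h)=h+1$. The operator $\theta-1$ is surjective on $F[h]$ and its kernel on $K$ is
$F$, so $U=F[h]$ by induction on the order of nilpotence. Thus $\sigma^\gamma$ is a
translation, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:no_cancellation}]
Composing the grading with a homomorphism to $\ZZ$ which is injective on the support of the
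given element, we may assume that $B$ is $\ZZ$-graded. Let $s$ be a central variable. The
algebra map $B\to Q[[s]]$ sending $b\in B_m$ to $(1+s)^mb$ takes non zero elements to
units, so it extends to an algebra map
\[
 \rho=\sum_{j\geq0}s^j\partial_j:Q\to Q[[s]],\qquad\partial_0=\mathrm{id}.
\]
For $b\in B$, all the elements $\partial_j^m(b)$ lie in the $\KK$-span of the components of
$b$. Their degrees are therefore bounded above.

Choose finitely many non zero generators of the field $K$, and a non zero element of
$R_\gamma$ for each $\gamma$ in a basis of $\Gamma$. Write each of these as a fraction of
elements of $B$, and let $S$ be the finite set of numerators and denominators. Define
\[
 \omega=\max\Big(\{0\}\cup\Big\{\frac{\deg\partial_j(b)-\deg b}{j}:b\in S,\ j\geq1\Big\}\Big).
\]
The maximum exists because the numerators are bounded above. We claim that
\begin{equation}
\label{eq:bound}
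 \deg\partial_j(q)\leq\deg q+j\omega\qquad\text{for all }j\geq0
\end{equation}
and all $q\in Q^\times$. The series $1+\sum_{j\geq1}y_js^j$ with $\deg y_j\leq j\omega$
form a group, which is normalized by $Q^\times$. So the elements $q$ satisfying
\eqref{eq:bound} form a subgroup $G$ of $Q^\times$, containing $\KK^\times$ and $S$. A sum
of elements of $G$ is in $G$ provided that its degree is the maximum of their degrees. It
follows that $(G\cap K)\cup\{0\}$ is a subfield of $K$, and so it is $K$. Then $G$ contains
all non zero homogeneous elements of $R$, hence $R\setminus\{0\}$, hence $Q^\times$. The
claim is proved.

Suppose $\omega>0$. By \eqref{eq:bound} there are linear maps $\bar\partial_j:R\to R$ such
that $\bar\partial_j(\bar q)$ is the term of degree $\deg q+j\omega$ of $\partial_j(q)$, for
all $q\in Q^\times$. They satisfy
$\bar\partial_j(xy)=\sum_i\bar\partial_i(x)\bar\partial_{j-i}(y)$, and by the definition of
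$\omega$ some $\bar\partial_j$ with $j\geq1$ is non zero. For the least such $j$, the map
$\bar\partial_j$ is a homogeneous derivation of non zero degree. If $0\neq b\in B$, then
$\bar\partial_j^{\,m}(\bar b)$ is the term of degree $\deg b+mj\omega$ of
$\partial_j^m(b)$, which vanishes for large $m$. Thus $\bar\partial_j$ restricts to a
locally nilpotent derivation of the order $\gr B$. By Lemma \ref{lemma:inner} it is $\ad x$
for a non central element $x$. This contradicts Lemma \ref{lemma:nilpotent}, whose
conclusion depends only on the algebra $Q$.

Therefore $\omega=0$, and $\deg\partial_j(b)\leq\deg b$ for all $j$. The series $(1+s)^m$,
with $m\in\ZZ$, are linearly independent over $\KK$. So each component $b_m$ is a
$\KK$-linear combination of finitely many $\partial_j(b)$, and $\deg b_m\leq\deg b$.
\end{proof}

Keep the hypotheses of Proposition \ref{prop:no_cancellation}, and let $C$ be a crossed
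product, graded by $\Gamma'$, which is an order in $Q$. For
$(\gamma,\mu)\in\Gamma\times\Gamma'$, let $\bar C_{\gamma,\mu}$ consist of $0$ and those
leading terms of elements of $C_\mu$ which lie in $R_\gamma$. Define
\[
 \Lambda=\{(\gamma,\mu):\bar C_{\gamma,\mu}\neq0\},\qquad
 \Lambda_1=\Lambda\cap(0\times\Gamma'),\qquad\Lambda_2=\Lambda\cap(\Gamma\times0).
\]
These are subgroups of $\Gamma\times\Gamma'$. Note that $\Lambda_2=0$ if and only if $\deg$
vanishes on $C_0^\times$. Put $F=\bar C_{0,0}$, and choose non zero elements
$w_1,\dots,w_r$ in the spaces $\bar C_{0,\mu}$, with $(0,\mu)$ running through a basis of
$\Lambda_1$.

\begin{lemma}
\label{lemma:refinement}
\begin{enumerate}[(i)]
 \item $\gr C=\bigoplus\bar C_{\gamma,\mu}$ is a $\Lambda$-graded crossed product, and
 $\Lambda$ projects onto $\Gamma$ and onto $\Gamma'$. The $w_j$ are algebraically
 independent over $F$, and $K=F(w_1,\dots,w_r)$.
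 \item If $\Lambda_2=0$, then taking leading terms of homogeneous elements defines a graded
 isomorphism $C\to\gr C$. If moreover $C$ is faithful, then $\gr C=R$ and $\Lambda$ is the
 graph of an isomorphism $\Gamma'\to\Gamma$.
 \item If $C$ is faithful, then $r\leq\rk\Gamma'$, and $\sigma^\gamma$ is a scaling in the
 variables $w_1,\dots,w_r$ over $F$ for every $(\gamma,0)\in\Lambda_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:no_cancellation}, the leading terms of the components of maximal
degree of a non zero element of $C$ have a non zero sum, which is then its leading term.
This gives the direct sum decomposition. The projection to $\Gamma'$ is clearly onto, and
the projection to $\Gamma$ is onto by \eqref{eq:denominators}. The ring $K\cap\gr C$ is the
Laurent polynomial ring $F[w_1^{\pm1},\dots,w_r^{\pm1}]$. By \eqref{eq:denominators}, an
element of $K$ is a fraction of two elements of some $R_\gamma\cap\gr C$. Dividing both by
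a non zero element of some $\bar C_{\gamma,\mu}$, we may take $\gamma=0$. This proves (i).

If $\Lambda_2=0$, the degree is constant on each $C_\mu\setminus\{0\}$. Taking leading
terms is then additive on $C_\mu$, whence the first part of (ii). For $(0,\mu)\in\Lambda_1$
the space $\bar C_{0,\mu}\subseteq K$ commutes with $F$, so $C_\mu$ commutes with $C_0$.
If $C$ is faithful this forces $\Lambda_1=0$, and the rest of (ii) follows from (i).

For (iii), we have $r+\rk\Gamma=\rk\Lambda\leq\rk\Gamma+\rk\Gamma'$. If
$(\gamma,0)\in\Lambda_2$, then $\sigma^\gamma$ is conjugation by the leading term of an
element of the field $C_0$. It therefore fixes $F$ pointwise and preserves each
$\bar C_{0,\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:birational}]
An isomorphism $K'\to K$ as in the statement extends to an isomorphism $R'\to R$, so the
condition is sufficient. Conversely, identify the two division rings and apply Lemma
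\ref{lemma:refinement} to $C=R'$. Part (iii) and the hypothesis give $\Lambda_2=0$. By part
(ii) there is a graded isomorphism $R'\to R$, and we restrict it to degree zero.
\end{proof}

The following version has no restriction on scalings or on ranks.

\begin{theorem}
\label{teo:general}
Let $R$ be an admissible crossed product and $R'$ a faithful one, graded by $\Gamma$ and
$\Gamma'$. Then $\Frac R\cong\Frac R'$ if and only if there are a crossed product $C$,
graded by a group $\Delta$, and epimorphisms $\Delta\to\Gamma$ and $\Delta\to\Gamma'$ such
that $R$ and $R'$ are isomorphic to the graded quotient rings of $C$ for the induced
gradings.
\end{theorem}
\begin{proof}
Only necessity needs proof. Identify both division rings with $Q$. By Lemma
\ref{lemma:refinement}(i), the grading group of a crossed product which is an order in $Q$
has rank at most $\rk\Gamma+\operatorname{trdeg}_\KK K$. Choose such an order $C$ whose
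grading group $\Delta$ has maximal rank. Since $\gr C$ is another one, the epimorphism of
free abelian groups $\Lambda\to\Delta$ is an isomorphism. Thus $\Lambda_2=0$ and
$C\cong\gr C$. By \eqref{eq:denominators}, $R$ is the $\Gamma$-graded quotient ring of
$\gr C$. The choice of $C$ depends only on $Q$, and Proposition
\ref{prop:no_cancellation} applies to $R'$ as well, so the same argument works for $R'$.
\end{proof}

\section{Isomorphisms of generalized Weyl algebras}
\label{sec:iso}

We can now prove Theorem \ref{teo:iso} and the first part of Corollary
\ref{coro:rank_one}. After that we construct the example of Theorem \ref{teo:exotic}.

\begin{proof}[Proof of Theorem \ref{teo:iso}]
Identify $A'$ with $A$ by means of $\psi$. Let $x\in A_\gamma$ and let $x_\mu\in A$ be one
of its components for the grading of $A'$. Proposition \ref{prop:no_cancellation}, applied
with $\ell$ and with $-\ell$, gives $\deg_\ell x_\mu\leq\ell(\gamma)$ and
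$\deg_{-\ell}x_\mu\leq-\ell(\gamma)$. Hence $x_\mu\in A_\gamma$, and (i) follows.

Apply Lemma \ref{lemma:refinement} to $C=R'$. A non zero element of $A_\gamma\cap A'_\mu$
is its own leading term, so
\begin{equation}
\label{eq:bihomogeneous}
 A_\gamma\cap A'_\mu\subseteq\bar C_{\gamma,\mu}.
\end{equation}
In particular $D\subseteq F[w_1^{\pm1},\dots,w_r^{\pm1}]$, and the bihomogeneous elements
of $D$ are monomials. By (i), the component $Du_i$ contains a non zero bihomogeneous
element. In a domain graded by an orderable group, the factors of a non zero homogeneous
element are homogeneous. So $u_i$ is bihomogeneous, and the same is true of $d_i$ and of
$a_i=d_iu_i$. If $\Lambda_2\neq0$, Lemma \ref{lemma:refinement}(iii) now shows that $A$ is
toric. Otherwise $\Lambda$ is the graph of an isomorphism $\Gamma'\to\Gamma$, and
\eqref{eq:bihomogeneous} together with (i) says that $\psi$ is graded.
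\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:rank_one}(i)]
By Theorem \ref{teo:iso}, it is enough to see that any two algebras of rank one are graded
isomorphic exactly when a map $\varphi$ as in the statement exists. There is an isomorphism
\begin{equation}
\label{eq:flip}
 D(\sigma^{-1},a)\to D(\sigma,a),\qquad u\mapsto d,\quad d\mapsto u,\quad
 r\mapsto\sigma(r),
\end{equation}
which reverses degrees. So we need only consider degree preserving isomorphisms and the
exponent $+1$. Such an isomorphism $A'\to A$ restricts to an isomorphism
$\varphi:D'\to D$, and it sends $u'$ into $D^\times u$ and $d'$ into $D^\times d$. The
defining relations give $\varphi\sigma'=\sigma\varphi$ and $\varphi(a')D=aD$. The converse
holds because the algebra \eqref{eq:embedding} depends only on $D$, $\sigma$ and the ideal
$aD$.
\end{proof}

For the example we modify one algebra at two points which are exchanged by a non graded
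automorphism. This is a non commutative version of the affine modifications of
\cite{KZ99}, where transitivity on hypersurfaces $uv=f$ is also studied.

\begin{proof}[Proof of Theorem \ref{teo:exotic}]
Let $f=H(H-1)(H-3)$ and $f_c=z^{-2}f(c+z^2h)\in D$ for $c=0,1$. The two algebras in the
statement are $D(\sigma,f_0)$ and $D(\sigma,f_1)$. Let $T$ be the generalized Weyl algebra
over $\KK[z,H]$, with $z$ central and generators $U,V$ such that
\[
 UH=(H+z^2)U,\qquad VH=(H-z^2)V,\qquad VU=f(H),\qquad UV=f(H+z^2).
\]
The quotient $T/z^2T$ is commutative, and $T/zT$ is the coordinate ring of the surface
$UV=f(H)$. Let $\mm_c=(z,U,V,H-c)$ be the ideal of $T$ corresponding to the point
$(U,V,H)=(0,0,c)$. Let $T_c$ be the subalgebra of $T[z^{-1}]$ generated by $z^{-1}\mm_c$.

We first check that $T_c\cong D(\sigma,f_c)$. Put $u=U/z$, $d=V/z$ and $h=(H-c)/z^2$. Then
$T[z^{-1}]$ is the generalized Weyl algebra $\KK[z^{\pm1},h](\sigma,f_c)$ with generators
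$u$ and $d$, and $T_c$ is generated by $z$, $zh$, $u$ and $d$. Since
\[
 du=f_c\in f'(c)h+\KK[z,zh]\qquad\text{and}\qquad f'(c)\neq0,
\]
the algebra $T_c$ contains $h$, as required.

The derivations $\partial_U=z^{-2}\ad U$ and $\partial_V=z^{-2}\ad V$ of $T$ are locally
nilpotent. Indeed, $\partial_U$ kills $z$ and $U$, maps $V$ into $\KK[z,H]$, and maps
$g\in\KK[z,H]$ to $g_1U$ with $g_1$ of lower degree in $H$; the case of $\partial_V$ is
symmetric. Their exponentials are $\KK[z]$-linear automorphisms of $T$, which act on the
surface. Modulo $z$ we have $\partial_U(H)=U$, $\partial_V(H)=-V$ and
$\partial_V(U)=-f'(H)$. So the flow of $\partial_V$ is transitive on each of the two lines
$V=0$, $H=c$, and the flow of $\partial_U$ is transitive on the curve $U=1$. In this way we
can move
\[
 (0,0,0)\longmapsto(1,0,0)\longmapsto(1,0,1)\longmapsto(0,0,1).
\]
Hence some $\KK[z]$-linear automorphism of $T$ maps $\mm_0$ onto $\mm_1$. Its extension to
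$T[z^{-1}]$ maps $T_0$ onto $T_1$.

Suppose that there is a graded isomorphism. As we saw in the previous proof, there is then
an automorphism $\varphi$ of $D$ with $\varphi\sigma\varphi^{-1}=\sigma^{\pm1}$ and
$\varphi(f_0)\in\KK^\times f_1$. It preserves the ring of invariants $\KK[z]$, so
$\varphi(z)=\alpha z+\beta$ and $\varphi(h)=\varepsilon h+g(z)$, with $\varepsilon=\pm1$.
As $\varphi(h)$ is an irreducible factor of $f_1$, we have $g=0$. The remaining factors
$\varepsilon(\alpha z+\beta)^2h-1$ and $\varepsilon(\alpha z+\beta)^2h-3$ must be
proportional, in some order, to $z^2h+1$ and $z^2h-2$. This forces $3=-2$ or $3=-1/2$,
which is false in characteristic zero.
\end{proof}

\section{Morita equivalent generalized Weyl algebras}
\label{sec:morita}

It remains to prove Theorem \ref{teo:morita} and the second part of Corollary
\ref{coro:rank_one}. We first place everything inside $Q=\Frac A$.

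Let $P$ be an invertible $A'$-$A$-bimodule and $P^*=\Hom_A(P,A)$. A non zero $q\in P^*$ is
injective: if $q(p)=0$ with $p\neq0$, then $x\mapsto p\,q(x)$ would be a non zero element
of square zero in the domain $A'=\operatorname{End}_A(P)$. We may thus regard $P$, $P^*$
and $A'$ as subsets of $Q$, with
\begin{equation}
\label{eq:pair}
 A'PA=P,\qquad AP^*A'=P^*,\qquad PP^*=A',\qquad P^*P=A.
\end{equation}
For non zero $p\in P$, $q\in P^*$ and $b,c\in A$ we have
$p(bc^{-1})p^{-1}=(pbq)(pcq)^{-1}$. So $A'$ is an order in $Q$, and $R'\subseteq Q$. Degrees
will always be those defined by $R$. Theorem \ref{teo:morita} is a consequence of the next
two statements, in both of which we assume \eqref{eq:pair}.

\begin{proposition}
\label{prop:graded}
Let $A$ and $A'$ be faithful, with $D$ and $D'$ normal. Suppose that $\deg_\ell$ vanishes on
$(K')^\times$ for every injective $\ell:\Gamma\to\RR$. Then there is $v\in Q^\times$ with
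the following property. After replacing $A'$, $P$ and $P^*$ by $v^{-1}A'v$, $v^{-1}P$ and
$P^*v$, we have $R'=R$ with the same homogeneous components, $D'=D$, and $P$ and $P^*$ are
graded subspaces of $R$.
\end{proposition}

\begin{proposition}
\label{prop:degrees}
Under the hypotheses of Theorem \ref{teo:morita}, $\deg_\ell$ vanishes on $(K')^\times$ for
every injective $\ell:\Gamma\to\RR$.
\end{proposition}

\begin{lemma}
\label{lemma:support}
Let $R$ be a faithful crossed product and $q\in\Frac R$. The right $K$-vector space $KqK$
is finite dimensional if and only if $q\in R$. In that case its dimension is the number of
non zero components of $q$.
\end{lemma}
\begin{proof}
Expand $q$ as a series. The $R_\gamma$ are pairwise non isomorphic simple $K$-bimodules.
Hence, for every finite subset $X$ of the support of $q$, the projection of $KqK$ to
$\bigoplus_{\gamma\in X}R_\gamma$ is onto. Both assertions follow.
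\end{proof}

The next lemma is a version of the lemma of Gauss.

\begin{lemma}
\label{lemma:gauss}
Let $A=D(\sigma,a)$ with $D$ normal, and let $p,q\in R$ be such that $qDp\subseteq A$. Then
$q_\alpha p_\beta\in A$ for all homogeneous components $q_\alpha$ of $q$ and $p_\beta$ of
$p$.
\end{lemma}
\begin{proof}
Fix non zero components $q_{\alpha_0}$ and $p_{\beta_0}$ and put
$\gamma_0=\alpha_0+\beta_0$. Let $\pp$ be a height one prime of $D$, with valuation $\nu$.
Write $A_\pp=\bigoplus D_\pp a_\gamma t^\gamma$ and $c(\gamma)=\nu(a_\gamma)$. Since $D$ is
normal, it is enough to prove $q_{\alpha_0}p_{\beta_0}\in A_\pp$. Let $I$ be the subgroup
of those $\gamma$ such that $\sigma^\gamma(r)-r\in\pp$ for all $r\in D$. Its elements
preserve $\pp$ and $\nu$. Set
\[
 \tilde q=\sum_{\iota\in I}q_{\alpha_0+\iota},\qquad
 \tilde p=\sum_{\iota\in I}p_{\beta_0+\iota}.
\]

We first show that $\tilde q\tilde p\in A_\pp$. Let $E$ be the $D_\pp$-span of the vectors
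$(\sigma^\alpha(r))_\alpha$, where $r\in D$ and $\alpha$ runs over the support of $q$. It
is a subalgebra of $\prod_\alpha D_\pp$, and by hypothesis
$\sum_\alpha e_\alpha q_\alpha p\in A_\pp$ for all $e\in E$. The maximal ideals
$\{e\in E:\nu(e_\alpha)>0\}$ attached to two indices coincide if and only if the indices
are congruent modulo $I$. By the Chinese remainder theorem, for each $N$ there is $e\in E$
with $\nu(e_\alpha-1)\geq N$ for $\alpha\in\alpha_0+I$ and $\nu(e_\alpha)\geq N$ for the
other indices. Taking $N$ large we obtain $\tilde qp\in A_\pp$. The sum of its components
with degrees in $\gamma_0+I$ is $\tilde q\tilde p$.

Next we find a homomorphism $\xi:I\to\RR$ such that
\begin{equation}
\label{eq:convex}
 c(\gamma_0+\iota)\geq c(\gamma_0)+\xi(\iota)\qquad\text{for all }\iota\in I.
\end{equation}
We have $c(\gamma)=\sum_jc_j(\gamma_j)$, with
$c_j(x)=\sum_{x<m\leq0}\nu(\sigma_j^m(a_j))$. Let $l\geq0$ generate the group of $j$-th
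coordinates of elements of $I$. Since $\sigma^\iota(a_j)=\sigma_j^{\iota_j}(a_j)$, the non
negative sequence $\nu(\sigma_j^m(a_j))$ is invariant under $m\mapsto m+l$. Therefore
\[
 c_j(x-l)-c_j(x)=\sum_{x-l<m\leq\min(x,0)}\nu(\sigma_j^m(a_j))
\]
does not increase when $x$ is replaced by $x+l$. So $c_j$ is convex on each coset of
$l\ZZ$. Adding supporting lines at the coordinates of $\gamma_0$ gives \eqref{eq:convex}.

Finally, on the ring $\bigoplus_{\iota\in I}Kt^\iota$ define
$\nu_\xi(\sum f_\iota t^\iota)=\min(\nu(f_\iota)-\xi(\iota))$. Since $\nu$ is
$I$-invariant, $\nu_\xi(xy)=\nu_\xi(x)+\nu_\xi(y)$. To see this, order $I$ and multiply the
highest terms of $x$ and $y$ at which the minima are attained. Take
$x=\tilde qt^{-\alpha_0}$ and $y=t^{\alpha_0}\tilde pt^{-\gamma_0}$. Then
$xyt^{\gamma_0}\in A_\pp$, and \eqref{eq:convex} gives $\nu_\xi(xy)\geq c(\gamma_0)$. The
components of degree zero satisfy $\nu(x_0y_0)\geq\nu_\xi(x)+\nu_\xi(y)\geq c(\gamma_0)$.
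Hence $q_{\alpha_0}p_{\beta_0}=x_0y_0t^{\gamma_0}\in A_\pp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:graded}]
Let $p\in P$ and $q\in P^*$ be non zero, and consider the right $K$-vector space
$V_p=D'pK$. We have $qV_p\subseteq AK=R$, and $\deg_\ell$ is bounded above on $qV_p$ by
$\deg_\ell(qp)$ for every $\ell$. Apply this to $\pm\ell_1,\dots,\pm\ell_n$, where the
$\ell_i$ are injective and linearly independent over $\RR$. It follows that $qV_p$ is
contained in a finite sum of components of $R$. Thus $V_p$ is finite dimensional, and each
$\deg_\ell$ takes finitely many values on it.

Fix $p$ and $\ell$, and choose $0\neq v\in V_p$ of least degree. If $v'\in V_p$ has the same
degree, then $\bar v'=\bar vf$ for some $f\in K$. The element $v'-vf$ has lower degree, so
it is zero. Hence $D'v\subseteq vK$. After the replacement in the statement we have
$K'\subseteq K$ and $1\in PK$, and all the spaces $V_p$ are still finite dimensional.

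If $f\in K$, then $K'fK'=fK'$, so $f$ is a homogeneous element of $R'$ by Lemma
\ref{lemma:support}. It commutes with $K'$, so $f\in K'$ by faithfulness. Thus $K'=K$. By
the same lemma, the homogeneous elements of both $R$ and $R'$ are the $x\in Q$ such that
$KxK=xK$. So $R=R'$, and both grading groups are identified with the group of non zero
homogeneous elements modulo $K^\times$.

Each non zero element of $D'$ acts injectively, hence bijectively, on $V_p$. So $V_p=KpK$,
and Lemma \ref{lemma:support} gives $P\subseteq R$. Also $P^*\subseteq P^*PK=R$. Taking
leading terms in $qD'p\subseteq A$ we find $\sigma^\alpha(D')\bar q\bar p\subseteq A$,
where $\bar q\in R_\alpha$. By \eqref{eq:embedding} the ring $\sigma^\alpha(D')$ lies in a
cyclic $D$-submodule of $K$, so its elements are integral over $D$. Therefore
$D'\subseteq D$, and by symmetry $D'=D$.

Now Lemma \ref{lemma:gauss} applies to all $p\in P$ and $q\in P^*$. It gives
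$P^*p_\beta\subseteq A$, and then $p_\beta\in PP^*p_\beta\subseteq P$. Likewise
$q_\alpha\in q_\alpha PP^*\subseteq P^*$.
\end{proof}

To use this conclusion we pass from graded rings to categories, as is customary for graded
equivalences; compare \cite{Si07,Sh09}. Suppose that the conclusion of Proposition
\ref{prop:graded} holds. Let $\cC$ be the category with two objects $\alpha$ and $\alpha'$
for each $\alpha\in\Gamma$, with
\[
 \Hom(\alpha,\beta)=A_{\beta-\alpha},\quad\Hom(\alpha',\beta')=A'_{\beta-\alpha},\quad
 \Hom(\alpha,\beta')=P_{\beta-\alpha},\quad\Hom(\alpha',\beta)=P^*_{\beta-\alpha},
\]
and with composition given by the product of $R$. Let $r\in D$ act on a morphism $x$ with
source $\alpha$ or $\alpha'$ by $x\mapsto x\sigma^\alpha(r)$. Then $\cC$ is $D$-linear and
all its endomorphism rings are $D$. We denote by $\cC_\pp$ its localization at a prime
$\pp$ of $D$.

\begin{lemma}
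\label{lemma:category}
There is a finite set $X\subseteq\Gamma$ such that, in every $\cC_\pp$, each object
$\alpha$ is isomorphic to $(\alpha+\gamma)'$ for some $\gamma\in X$. Each primed object is
isomorphic to an unprimed one. If $\pp$ contains some $a'_i$, then it contains some
$\sigma^\gamma(a_j)$.
\end{lemma}
\begin{proof}
We have $1\in\sum_{\gamma\in X}P^*_{-\gamma}P_\gamma$ for a finite set $X$. As $D_\pp$ is
local, some composite $\alpha\to(\alpha+\gamma)'\to\alpha$ is invertible. As $D_\pp$ has no
non trivial idempotents, the two objects are isomorphic. The second assertion is
symmetric. If $\pp$ contains no $\sigma^\gamma(a_j)$, all the morphisms given by the $u_j$
are invertible, and so all the objects of $\cC_\pp$ are isomorphic. If $\mu$ is the degree
of $u_i'$, it follows that $A'_{-\mu}A'_\mu=a'_iD$ is not contained in $\pp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:degrees}]
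Suppose that the statement fails for some $\ell_0$. We take leading terms with respect to
$\ell_0$ and use the notation of Lemma \ref{lemma:refinement} for $C=R'$, so that
$\Lambda_2\neq0$. Put $L=F[w_1^{\pm1},\dots,w_r^{\pm1}]$. We will show that $D\subseteq L$
and that the $a_i$ are units of $L$. By Lemma \ref{lemma:refinement}(iii) this means that
$A$ is toric, a contradiction. So let $\pi$ be an irreducible element of the factorial ring
$L$. We must prove that the $\pi$-adic valuation is non negative on $D$ and zero on each
$a_i$.

The element $\pi$ has at least two terms. Choose a homomorphism $\lambda:\Gamma'\to\ZZ$
which takes distinct values on their degrees. Extend scalars to a rational function field
$\KK(y)$, and indicate this by a subscript $y$. Then $A_y$ is a faithful generalized Weyl
algebra over the normal domain $D_y=D\otimes\KK(y)$. Its quotient ring is $Q(y)$, and
$\deg_\ell\sum q_jy^j=\max\deg_\ell q_j$ for $q_j\in Q$.

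Let $\tau$ be the $\KK(y)$-linear automorphism of $Q(y)$ which multiplies $R'_\mu$ by
$y^{\lambda(\mu)}$. It preserves $A'_y$. By Proposition \ref{prop:no_cancellation}, the
degree of an element $\sum b_{\mu,j}y^j$ with $b_{\mu,j}\in R'_\mu$ is
$\max\deg_\ell b_{\mu,j}$. So $\tau$ preserves every $\deg_\ell$ on $R'[y^{\pm1}]$, and
hence on $Q(y)$. In particular it induces an automorphism $\bar\tau$ of $K(y)$, with
$\bar\tau(\bar q)=\overline{\tau(q)}$ whenever $\deg_{\ell_0}q=0$. This automorphism fixes
$F(y)$ and multiplies $\bar C_{0,\mu}$ by $y^{\lambda(\mu)}$.

The spaces $\tau(P_y^*)P_y$ and $P_y^*\tau(P_y)$ satisfy \eqref{eq:pair} for the algebras
$A_y$ and $\tau(A_y)$, and every $\deg_\ell$ vanishes on $\tau(K(y))^\times$. So Proposition
\ref{prop:graded} applies to these algebras and provides an element $v$. For $f\in K(y)$,
the element $v^{-1}\tau(f)v$ lies in $K(y)$. It is therefore equal to its leading term
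$\sigma^{-\beta}(\bar\tau(f))$, where $\beta\in\Gamma$ is the degree of $\bar v$.
Proposition \ref{prop:graded} and Lemma \ref{lemma:category} now say that
$\bar\tau(D_y)=D_y$, and that every prime of $D_y$ containing $\bar\tau(a_i)$ contains some
$\sigma^\gamma(a_j)$.

Irreducible elements of $L$ remain irreducible in $F(y)[w_1^{\pm1},\dots,w_r^{\pm1}]$. The
element $\bar\tau(\pi)$ is irreducible in this ring. It is not associated to an element of
$L$, because by the choice of $\lambda$ the ratio of two of its coefficients is not in $F$.
So the $\bar\tau(\pi)$-adic valuation $\nu$ vanishes on $K^\times$ and on $\KK(y)^\times$,
and it is non negative on $D_y=\bar\tau(D_y)$. The prime $\{x\in D_y:\nu(x)>0\}$ contains no
non zero element of $D$, so it does not contain $\bar\tau(a_i)$. Since $\nu\circ\bar\tau$
is the $\pi$-adic valuation, this is what we had to prove.
\end{proof}

Theorem \ref{teo:morita} is now established, and we finish by making it explicit in rank
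one. The elementary step used for sufficiency is Hodges' construction \cite{Ho93}; see also
\cite{Sh09}.

\begin{proof}[Proof of Corollary \ref{coro:rank_one}(ii)]
Suppose that the algebras are Morita equivalent. By Propositions \ref{prop:graded} and
\ref{prop:degrees} and by \eqref{eq:flip}, we may assume that $A'=D(\sigma,a')$ is a graded
subalgebra of $R$, and the category $\cC$ is defined.

Fix a prime $\pp$. For objects $x,x'$ of $\cC_\pp$, let $\delta(x,x')$ be the ideal of
$D_\pp$ spanned by the composites $x\to x'\to x$. It depends only on the isomorphism
classes of $x$ and $x'$, and it is $D_\pp$ if and only if $x\cong x'$. For integers $i<j$,
\[
 \delta(i,j)=\delta(j,i)=\prod_{i\leq m<j}\sigma^{-m}(a)D_\pp,
\]
and the same formula with $a'$ holds for primed objects. So the isomorphism classes of
unprimed objects are the intervals obtained by cutting $\ZZ$ between $m$ and $m+1$ for each
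$m$ in
\[
 W_\pp=\{m\in\ZZ:\sigma^{-m}(a)\in\pp\}.
\]
The primed objects are described in the same way by the analogous set $W'_\pp$. By Lemma
\ref{lemma:category} we obtain two total orders on the set of isomorphism classes of
$\cC_\pp$. In each of them, $x'$ lies weakly between $x$ and $x''$ if and only if
$\delta(x,x'')=\delta(x,x')\delta(x',x'')$. The two orders are therefore equal or opposite.
Comparing the objects $-N$ and $N$ for large $N$, and using that the set $X$ of Lemma
\ref{lemma:category} is finite, we see that they are equal.

Both $W_\pp$ and $W'_\pp$ index the pairs of consecutive classes. This gives an increasing
bijection $g_\pp:W_\pp\to W'_\pp$, characterized by $m\cong g_\pp(m)'$ and
$m+1\cong(g_\pp(m)+1)'$, and such that
\begin{equation}
\label{eq:walls}
 \sigma^{-m}(a)D_\pp=\sigma^{-g_\pp(m)}(a')D_\pp.
\end{equation}
Isomorphisms persist under localization, so $g_{\mathfrak q}$ is a restriction of $g_\pp$
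if $\mathfrak q\subseteq\pp$. Shifting all the objects by $m$ twists the action of $D$ by
$\sigma^m$, so $g_\pp(m)=m+g_{\sigma^m(\pp)}(0)$.

It follows that the function $\pp\mapsto g_\pp(0)$ is constant on the irreducible
components of $\operatorname{Spec}D/aD$. Its level sets $Y_j$ are disjoint closed sets,
almost all empty. Accordingly $aD$ is a product of pairwise comaximal ideals with zero sets
$Y_j$. These ideals are invertible, hence principal, and we can write $a=\prod_je_j$, where
$e_j$ has zero set $Y_j$. For any prime $\pp$ and any $m$ we then have
\begin{equation}
\label{eq:levels}
 \sigma^m(e_j)\in\pp\iff-m\in W_\pp\ \text{ and }\ g_\pp(-m)=j-m.
\end{equation}
Taking $m=j$, we see that $a'\in\pp$ if and only if $\sigma^j(e_j)\in\pp$ for some $j$.
This $j$ is unique, and \eqref{eq:walls} gives
$a'D_\pp=\sigma^j(a)D_\pp=\sigma^j(e_j)D_\pp$. Hence $a'D=\prod_j\sigma^j(e_j)D$.

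Suppose that a prime $\pp$ contains $e_i$ and $\sigma^m(e_j)$, with $i<j$ and
$0\leq m\leq j-i$. By \eqref{eq:levels}, $g_\pp(0)=i$ and $g_\pp(-m)=j-m\geq i$. For $m=0$
this contradicts $i<j$, and for $m>0$ it contradicts the fact that $g_\pp$ is strictly
increasing. So these elements are comaximal. Composing $\varphi$ with a power of $\sigma$,
we may let the indices start at $0$. This proves necessity.

For the converse, let $b,c\in D\setminus\{0\}$ satisfy $bD+cD=bD+\sigma(c)D=D$. Inside
$K[t^{\pm1};\sigma]$, let $B$ be generated by $D$, $t$ and $bct^{-1}$, and let $B'$ be
generated by $D$, $t$ and $ct^{-1}b$. Then $B=D(\sigma,bc)$ and
$B'=D(\sigma,\sigma^{-1}(b)c)\cong D(\sigma,b\sigma(c))$. Multiplying by the generators one
checks that
\[
 B+ct^{-1}B=B'+B'ct^{-1},\qquad Bb+Bt=bB'+tB'.
\]
Call these bimodules $M$ and $M^*$. The product $M^*M$ is the ideal of $B$ generated by
$b$, $bct^{-1}$, $t$ and $\sigma(c)$. The product $MM^*$ is the ideal of $B'$ generated by
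$b$, $t$, $ct^{-1}b$ and $c$. Both contain $1$, so $D(\sigma,bc)$ and
$D(\sigma,b\sigma(c))$ are Morita equivalent.

Given a factorization as in the statement, apply this for $m=0,\dots,s-1$ with
\[
 b=\prod_{i\leq m}\sigma^i(e_i),\qquad c=\prod_{j>m}\sigma^m(e_j).
\]
The comaximality conditions hold because $0\leq m-i<m+1-i\leq j-i$ for $i\leq m<j$. We
obtain a chain of Morita equivalences from $A$ to
$D(\sigma,e_0\sigma(e_1)\cdots\sigma^s(e_s))$, and the latter algebra is isomorphic to $A'$
by the proof of part (i).
\end{proof}

\begin{thebibliography}{CGWZ21}

\bibitem[AD94]{AD94}
J. Alev and F. Dumas, \textit{Sur le corps des fractions de certaines alg\`ebres
quantiques}, J. Algebra \textbf{170} (1994), 229--265.

\bibitem[AG17]{AG17}
I. Arzhantsev and S. Gaifullin, \textit{The automorphism group of a rigid affine variety},
Math. Nachr. \textbf{290} (2017), 662--671.

\bibitem[Ba92]{Ba92}
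V. V. Bavula, \textit{Generalized Weyl algebras and their representations}, Algebra i
Analiz \textbf{4} (1992), 75--97.

\bibitem[BJ01]{BJ01}
V. V. Bavula and D. A. Jordan, \textit{Isomorphism problems and groups of automorphisms for
generalized Weyl algebras}, Trans. Amer. Math. Soc. \textbf{353} (2001), 769--794.

\bibitem[BR98]{BR98}
G. Benkart and T. Roby, \textit{Down-up algebras}, J. Algebra \textbf{209} (1998),
305--344.

\bibitem[CM00]{CM00}
P. A. A. B. Carvalho and I. M. Musson, \textit{Down-up algebras and their representation
theory}, J. Algebra \textbf{228} (2000), 286--310.

\bibitem[CGWZ21]{CGWZ21}
K. Chan, J. Gaddis, R. Won and J. J. Zhang, \textit{Reflexive hull discriminants and
applications}, arXiv:2104.11062.

\bibitem[CS16]{CS16}
S. Chouhy and A. Solotar, \textit{Isomorphisms of non noetherian down-up algebras}, arXiv
preprint (2016).

\bibitem[DHM01]{DHM01}
H. Derksen, O. Hadas and L. Makar-Limanov, \textit{Newton polytopes of invariants of
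additive group actions}, J. Pure Appl. Algebra \textbf{156} (2001), 187--197.

\bibitem[FZ05]{FZ05}
H. Flenner and M. Zaidenberg, \textit{On the uniqueness of $\mathbb{C}^*$-actions on affine
surfaces}, Contemp. Math. \textbf{369} (2005), 97--111.

\bibitem[Ga23]{Ga23}
J. Gaddis, \textit{The Weyl algebra and its friends: a survey}, arXiv:2305.01609.

\bibitem[GH15]{GH15}
K. R. Goodearl and J. T. Hartwig, \textit{The isomorphism problem for multiparameter
quantized Weyl algebras}, S\~ao Paulo J. Math. Sci. \textbf{9} (2015), 53--61.

\bibitem[HR19]{HR19}
J. T. Hartwig and D. Rosso, \textit{Classification of twisted generalized Weyl algebras
over polynomial rings}, arXiv:1903.12105.

\bibitem[Ho93]{Ho93}
T. J. Hodges, \textit{Noncommutative deformations of type-$A$ Kleinian singularities},
J. Algebra \textbf{161} (1993), 271--290.

\bibitem[KZ99]{KZ99}
S. Kaliman and M. Zaidenberg, \textit{Affine modifications and affine hypersurfaces with a
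very transitive automorphism group}, Transform. Groups \textbf{4} (1999), 53--95.

\bibitem[KMP99]{KMP99}
E. Kirkman, I. M. Musson and D. S. Passman, \textit{Noetherian down-up algebras}, Proc.
Amer. Math. Soc. \textbf{127} (1999), 3161--3167.

\bibitem[KL15]{KL15}
A. P. Kitchin and S. Launois, \textit{On the automorphisms of quantum Weyl algebras},
arXiv:1511.01775.

\bibitem[RS06]{RS06}
L. Richard and A. Solotar, \textit{Isomorphisms between quantum generalized Weyl algebras},
J. Algebra Appl. \textbf{5} (2006), 271--285.

\bibitem[Sh09]{Sh09}
I. Shipman, \textit{Generalized Weyl algebras: category $\mathcal{O}$ and graded Morita
equivalence}, arXiv:0904.3743.

\bibitem[Si07]{Si07}
S. J. Sierra, \textit{Rings graded equivalent to the Weyl algebra}, arXiv:0711.1494.

\bibitem[SV15]{SV15}
M. Su\'arez-Alvarez and Q. Vivas, \textit{Automorphisms and isomorphisms of quantum
generalized Weyl algebras}, J. Algebra \textbf{424} (2015), 540--552.

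\bibitem[Ti22]{Ti22}
A. Tikaradze, \textit{Morita equivalence of deformations of Kleinian singularities},
arXiv:2204.13647.

\end{thebibliography}

\end{document}
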